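# Exponential Localization of Planar Multiscale Manifolds up to Quartic Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider convex energies of $p$-growth in the plane whose spatial dependence is only measurable, including the degenerate $p$-Laplacian and the quartic diffusion law. For $2<p\le4$ we prove that a multiscale reconstruction built from standard vertex patches converges exponentially in the patch depth, down to an energy error of order $H^{p/(p-1)}$. The rate is independent of the load, of both mesh sizes and of the degeneracy of the law. For nondegenerate laws the residual term vanishes once $H$ is small. A flux formulation covers $4/3\le p<2$. The main step is a Poincaré inequality with weight $(\delta+|\nabla u|)^{p-2}$, proved through the degree of the map formed by the solution and its stream function. No Muckenhoupt condition is assumed, and we show that none holds uniformly. The exponent $4$ is sharp: for every $p>4$ a laminate destroys uniform convergence of the same iteration, for any coarse space of dimension $O(H^{-2})$.

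## 1 Introduction

For a diffusion law of $p$-growth, the medium seen by a perturbation of the solution $u$ has conductivity comparable to $|\nabla u|^{p-2}$. When the coefficient is rough, this conductivity has no pointwise upper or lower bound. The solution may therefore create a high-contrast medium of its own, even though the given coefficient has moderate contrast. Whether local problems of diameter $H\log(1/H)$ suffice for numerical homogenization depends on whether that medium can contain insulating barriers.

We show that the answer in the plane changes at $p=4$. Up to this exponent the equation itself excludes such barriers, for every measurable coefficient and every bounded load. Above it they occur.

### 1.1 Related Work

**Localization.** Exponential localization for linear problems is due to Målqvist and Peterseim [16], and Hauck, Ma and Peterseim [10] recently proved a super-exponential local rate. Kornhuber and Yserentant [12] derived localization from a subspace correction iteration, which is the viewpoint taken here. Nonlinear problems have been treated by linearized correctors [20] and by updated coarse spaces [15].

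**Subspace Correction for $p$-Growth.** The general theory of Tai and Xu [19] gives uniform but sublinear convergence when $p\ne2$. Lee and Park [14] obtain linear convergence of additive Schwarz methods by measuring stability in the natural distance. Their rate contains a Poincaré constant for a gradient-dependent weight. Our contraction argument in Section 5.2 is of the same kind; the new point is a bound on such a constant.

**Degenerate Weights.** Poincaré inequalities hold for Muckenhoupt weights [7]. They also hold for certain weights derived from quasiconformal and quasiregular maps, where lower bounds on the weighted length of curves play the central role [5, 11]. We borrow that idea. For constant coefficients and positive loads, Damascelli and Sciunzi [4] treat the weight $|\nabla u|^{p-2}$ by differentiating the equation. The planar theory in [1] requires Lipschitz coefficients. The related question of whether homogenization preserves $p$-structure is discussed in [3].

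### 1.2 Positioning and Contributions

Our starting point is the work of Larson and Persson [13]. They prove exponential localization of a nonlinear multiscale manifold when the Hessian is bounded. For $p$-structure, their unconditional rate deteriorates as the load grows or $H$ decreases, so it does not give logarithmic oversampling. They obtain a uniform rate under a Muckenhoupt condition on the gradient, whose validity they leave open. Degenerate laws and $p<2$ are outside their analysis.

Our contributions are the following.

1. **A Poincaré inequality for the linearized medium.** It holds for $2<p\le4$ with constants that depend only on the structure of the law (Theorem 4.1).
2. **Uniform exponential convergence.** This yields logarithmic oversampling, also for degenerate laws (Theorem 5.2) and, in flux form, for $4/3\le p<2$ (Corollary 5.3).
3. **Sharpness.** Uniform convergence fails for every $p>4$ (Theorem 6.2). Uniform Muckenhoupt bounds fail for every $p>2$ (Remark 6.3).

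Our reconstruction is not the one in [13]. It uses $\ell$ sweeps of vertex-patch solves and one coarse vector per sweep, in place of a fixed projection kernel.

### 1.3 Main Result

Let the Hessian of the potential be comparable to $(\kappa+|\xi|)^{p-2}$, with $\kappa\ge0$ and $2<p\le4$. Write $\mathcal G(v)=\mathcal E(v)-\mathcal E(u)$ for the energy gap and $u_h$ for the fine Galerkin solution. Let $U^\ell$ be the state after $\ell$ sweeps of the method in Section 2.3, and put $\delta_H=(H\|f\|_\infty)^{1/(p-1)}$. Theorem 5.2 states that

$$
\mathcal G(U^\ell)\le e^{-b\ell}\,\mathcal G(U^0)+2\,\mathcal G(u_h)+\delta_H^p\,\big|\{\kappa+|\nabla u|<\delta_H\}\big| \tag{1.1}
$$

where $b>0$ is independent of $f$, $\kappa$, $H$, $h$ and the spatial oscillation of the law.

The last term vanishes when $H\|f\|_\infty\le\kappa^{p-1}$. It never exceeds $|\Omega|(H\|f\|_\infty)^{p'}$, where $p'=p/(p-1)$. Hence $\ell\sim\log(1/H)$ gives an energy error of order $(H\|f\|_\infty)^{p'}$ beyond the fine discretization error, uniformly in the load.

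The exponent $4$ enters through the inequality

$$
\int|\nabla u||\nabla e|\le\Big(\int|\nabla u|^{p-2}|\nabla e|^2\Big)^{1/2}\Big(\int|\nabla u|^{4-p}\Big)^{1/2}.
$$

For $p\le4$ the energy controls the last factor. The weighted energy of $e$ then bounds the variation of $u$ along the level curves of $e$, and it also bounds the flux across them. We prove that these two quantities cannot both be small.

### 1.4 Organization

Section 2 defines the problem and the method. Section 3 studies planar maps that satisfy a differential inequality, and Section 4 deduces the weighted Poincaré inequality. Section 5 proves the error bounds. Section 6 treats $p>4$, and Section 7 discusses the scope of the results.

## 2 Energy Problem and Method

### 2.1 Assumptions

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected Lipschitz polygon.

**Assumption 2.1.**

- **(A1)** The potential $\psi(x,\xi)$ is measurable in $x$, is $C^1$ in $\xi$, and is $C^2$ for $\xi\neq0$. With $a=D_\xi\psi$, we have $\psi(x,0)=0$ and $a(x,0)=0$. For some $\kappa\ge0$ and $0<m\le M$,
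$$
m(\kappa+|\xi|)^{p-2}|\zeta|^2\le\zeta^TD_\xi a(x,\xi)\zeta\le M(\kappa+|\xi|)^{p-2}|\zeta|^2 \qquad \forall\,\xi\ne0,\ \zeta\in\mathbb R^2. \tag{2.1}
$$
- **(A2)** The load satisfies $0\ne f\in L^\infty(\Omega)$.
- **(A3)** The coarse triangulation is shape-regular and quasi-uniform with size $H$, and $V_H\subset W^{1,p}_0(\Omega)$ is its piecewise-affine space. The space $V$ is either the piecewise-affine space of a shape-regular refinement or $W_0^{1,p}(\Omega)$ itself.

The case $\kappa=0$ contains the weighted $p$-Laplacian. The case $\kappa=1$, $p=4$ contains the quartic law of [13]. Except in Section 5.3 we take $p>2$.

### 2.2 Energy Gap

Let $u$ minimize $\mathcal E(v)=\int_\Omega(\psi(x,\nabla v)-fv)$ on $W_0^{1,p}(\Omega)$, and let $u_h$ minimize it on $V$. Taylor's formula gives the standard relations (see [6])

$$
\psi(x,\xi+\zeta)-\psi(x,\xi)-a(x,\xi)\cdot\zeta\simeq(\kappa+|\xi|)^{p-2}|\zeta|^2+|\zeta|^p, \tag{2.2}
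$$

$$
a(x,\xi)\cdot\xi\ge0,\qquad |\xi|^p+|a(x,\xi)|^{p'}\le C\big(a(x,\xi)\cdot\xi+\kappa^p\big), \tag{2.3}
$$

with constants depending only on $p,m,M$. By the equation for $u$, the gap $\mathcal G(v)$ is the integral of the left side of (2.2) with $\xi=\nabla u$ and $\zeta=\nabla(v-u)$.

### 2.3 Patch Problems and Reconstruction

For each coarse vertex $z$, including those on the boundary, let $\lambda_z$ be its hat function and $\omega_z$ its support. Let $V_z$ consist of the members of $V$ that vanish outside $\omega_z$. For $U\in V$ define

$$
q_z(U)=\operatorname*{argmin}_{q\in V_z}\mathcal E(U+q),\qquad \mathcal S(U)=U+\frac13\sum_zq_z(U).
$$

On a coarse triangle, $\mathcal S(U)$ is the average of the three states $U+q_z(U)$ attached to its vertices. Convexity therefore gives

$$
\mathcal E(\mathcal S(U))-\mathcal E(U)\le\frac13\sum_z\big[\mathcal E(U+q_z(U))-\mathcal E(U)\big]\le0. \tag{2.4}
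$$

The reconstruction $\mathcal M^\ell:V_H^\ell\to V$ is defined by

$$
\mathcal M^0=0,\qquad \mathcal M^j(v_1,\dots,v_j)=\mathcal S\big(\mathcal M^{j-1}(v_1,\dots,v_{j-1})+v_j\big).
$$

Its value on a coarse triangle depends only on the coordinates, the law and the load within $\ell$ coarse layers. We choose the coordinates successively:

$$
v_j=\operatorname*{argmin}_{v\in V_H}\mathcal E(U^{j-1}+v),\qquad U^j=\mathcal S(U^{j-1}+v_j). \tag{2.5}
$$

This is a two-level nonlinear Schwarz iteration, and all its subproblems are strictly convex. If $U^0=0$, then $U^\ell=\mathcal M^\ell(v_1,\dots,v_\ell)$.

## 3 The Hodograph Map

Throughout this section, $\Psi=(X,Y):\mathbb R^2\to\mathbb R^2$ is smooth and satisfies

$$
\mathsf D:=|\nabla X|^p+|\nabla Y|^{p'}\le\Lambda\det D\Psi+\Theta \tag{3.1}
$$

with $\Lambda\ge1$ and $\Theta\ge0$. In the application, $X$ is the solution, $Y$ is its stream function, and $\Theta$ accounts for the load and for $\kappa$. Such maps need not be quasiregular, even when $\Theta=0$. Constants may depend on $p$ and $\Lambda$.

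For discs $B_s$ centred at the origin, put

$$
I(s)=\int_{B_s}\mathsf D,\qquad G(s)=\big(I(s)/s^2\big)^{1/p}.
$$

In the target plane we use the gauge and the boxes

$$
N(y)=\max\{|y_1|,|y_2|^{1/(p-1)}\},\qquad Q(s,g)=(-sg,sg)\times(-sg^{p-1},sg^{p-1}).
$$

Thus $|Q(s,g)|=4s^2g^p$ and $Q(1,g)=\{N<g\}$. Replacing $X,Y,\Theta$ by $X(s\,\cdot)/(sg)$, $Y(s\,\cdot)/(sg^{p-1})$, $\Theta(s\,\cdot)/g^p$ preserves (3.1) and sends $Q(s,\varepsilon g)$ to $Q(1,\varepsilon)$.

We use the degree formula [9]: for a disc $D$ and a bounded Borel function $g$,

$$
\int_Dg(\Psi)\det D\Psi\,dx=\int_{\mathbb R^2} g(y)\deg(\Psi,D,y)\,dy. \tag{3.2}
$$

The degree is an integer, is constant on each component of $\mathbb R^2\setminus\Psi(\partial D)$, and vanishes on the unbounded component.

### 3.1 A Separating Circle

The first lemma is a quantitative form of unique continuation. It is a logarithmic Caccioppoli estimate in the tradition of Reshetnyak's theorem (see [21]). The factors $1/\tau$ in the target coordinates below are what make it close for $p\ne2$.

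**Lemma 3.1 (Separating circle).** *For every $C_0\ge1$ there is $\varepsilon\in(0,1)$ with the following property. Suppose that $I(s)>0$, $I(4s)\le C_0I(s)$ and $\int_{B_{4s}}\Theta\le\varepsilon I(s)$. Then for each $y\in\mathbb R^2$ there is $\sigma\in(s,2s)$ such that $\Psi(\partial B_\sigma)$ does not meet $y+Q(s,\varepsilon G(s))$. Any smaller $\varepsilon$ has the same property.*

*Proof.* By scaling and translation, assume $s=1$, $I(1)=1$ and $y=0$. On the punctured target plane introduce coordinates $(\tau,\vartheta)\in(0,\infty)\times S^1$ by

$$
y=(\mathsf a\cos\vartheta,\ \mathsf b\sin\vartheta),\qquad \mathsf a=\frac{e^{-\tau}}{\tau},\qquad \mathsf b=\frac{e^{-(p-1)\tau}}{\tau}.
$$

With $k=(1+1/\tau)\cos^2\vartheta+(p-1+1/\tau)\sin^2\vartheta$, differentiation gives

$$
dy_1\wedge dy_2=-k\,\mathsf{ab}\;d\tau\wedge d\vartheta,\qquad |d\tau|+|d\vartheta|\le C\Big(\frac{|dy_1|}{\mathsf a}+\frac{|dy_2|}{\mathsf b}\Big). \tag{3.3}
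$$

For $T>1$ set $\bar\tau=\min\{\max\{\tau,1\},T\}$, with $\bar\tau=T$ at the origin. The Lipschitz one-form $\varpi=(1/\bar\tau-1/T)\,d\vartheta$ vanishes near the origin. On $\{1<\tau<T\}$ we have $1\le k\le p$ and $d\varpi=k^{-1}e^{p\tau}dy_1\wedge dy_2$. Elsewhere $d\varpi=0$.

Regard $\tau$ as a function of $x$ through $\Psi$, and put

$$
A=\{1<\tau<T\},\qquad \alpha=e^{\tau}|\nabla X|\mathbf 1_A,\qquad \beta=e^{(p-1)\tau}|\nabla Y|\mathbf 1_A.
$$

Then $\alpha^p+\beta^{p'}=e^{p\tau}\mathsf D\,\mathbf 1_A$, and (3.3) gives

$$
|\Psi^*\varpi|\le C(\alpha+\beta+|\nabla X|+|\nabla Y|),\qquad |\nabla\log\bar\tau|\le C(\alpha+\beta).
$$

Take a cutoff $\eta\in C_c^\infty(B_4)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Multiply (3.1) by $\eta^pk^{-1}e^{p\tau}\mathbf 1_A$ and use $\int\eta^p\,\Psi^*d\varpi=-\int d(\eta^p)\wedge\Psi^*\varpi$. Since $I(4)\le C_0$, we obtain

$$
\int\eta^p(\alpha^p+\beta^{p'})\le C\int\eta^{p-1}|\nabla\eta|(\alpha+\beta)+C+pe^{pT}\int_{B_4}\Theta .
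$$

Assume $\varepsilon\le e^{-pT}$. Young's inequality absorbs the first term on the right. Hence

$$
\int_{B_2}\big(|\nabla\log\bar\tau|+|\nabla Y|\big)\le C_1,
$$

where $C_1$ depends on $C_0$ but not on $T$. Choose $\sigma\in(1,2)$ such that the same integrand has integral at most $C_1$ over $\partial B_\sigma$. By (3.1) and Stokes' theorem,

$$
1\le I(\sigma)\le\Lambda\oint_{\partial B_\sigma}X\,dY+\frac12\le\Lambda C_1\max_{\partial B_\sigma}|X|+\frac12 .
$$

So $|X|\ge(2\Lambda C_1)^{-1}$ at some point of the circle. At that point $\bar\tau\le C_2$, with $C_2\ge1$ independent of $T$. It follows that $\bar\tau\le C_2e^{C_1}$ on the whole circle.

Now fix $T=C_2e^{C_1}+1$. The image of the circle avoids the filled ellipse $\{\tau\ge T\}\cup\{0\}$, which contains $Q(1,\varepsilon)$ for small $\varepsilon$. ∎

### 3.2 Doubling

Lemma 3.1 needs a doubling bound. We find one at some larger scale and carry it inward, using the degree as the quantity that does not deteriorate. Because the degree is an integer, the errors caused by $\Theta$ do not accumulate.

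**Proposition 3.2 (Doubling and crossing).** *There are constants $K_0\ge1$ and $R_0,C_0,c>0$ with the following property. Let $K\ge K_0$ and $\delta>0$, let $S\geq4$ be a power of $4$, and suppose that*

$$
\int_{B_s}\Theta\le\delta^ps^{2+p}\quad(1\le s\le S),\qquad G(1)\ge K\delta,\qquad G(S)<K\delta S. \tag{3.4}
$$

*Then there is a power $s\in[1,R_0]$ of $4$ such that $G(s)\ge\delta$, $I(4s)\le C_0I(s)$, and*

$$
\int_\Gamma\Big(\frac{|\nabla X|}{G(s)}+\frac{|\nabla Y|}{G(s)^{p-1}}\Big)\ge cs \tag{3.5}
$$

*for every curve $\Gamma$ joining $B_s$ to $\partial B_{2s}$.*

*Proof.* **Scales.** Put $s_j=4^j$, and let $j_*$ be the first index with $G(s_{j+1})\le4G(s_j)$. By (3.4) it exists and $s_{j_*+1}\le S$. For $j\le j_*$ the numbers $G(s_j)$ increase and satisfy $G(s_j)\ge K\delta s_j$. Therefore

$$
\int_{B_{4s_j}}\Theta\le4^{(j-i+1)(2+p)}K^{-p}I(s_i)\qquad(0\le i\le j\le j_*). \tag{3.6}
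$$

Translate $\Psi$ so that it has mean zero on $B_1$. Poincaré's inequality and a telescoping sum bound the averages of $|X|$ and $|Y|$ over $B_{s_i}$ by $Cs_iG(s_i)$ and $Cs_iG(s_i)^{p-1}$. By Chebyshev's inequality,

$$
\Psi\in Q(s_i,C_3G(s_i))\quad\text{on at least half of }B_{s_i}\qquad(i\le j_*). \tag{3.7}
$$

Call $j$ *good* if two conditions hold:

- $I(4s_j)\le C_0I(s_j)$;
- for some disc $D=B_\sigma$ with $s_j<\sigma<2s_j$, the curve $\Psi(\partial D)$ avoids $Q(s_j,\varepsilon G(s_j))$, and the degree on this box is at most $\nu$.

We will fix $\nu$, $C_0$, $\varepsilon$, a step length $n$, and $K_0$, in this order.

**The first good index.** We have $I(4s_{j_*})\le C_*I(s_{j_*})$ with $C_*=4^{2+p}$. Let $\varepsilon_*$ be the constant of Lemma 3.1 for $C_*$. For large $K$, (3.6) allows us to apply that lemma with $y=0$. By (3.2) and $|\det D\Psi|\le\mathsf D$, the degree on the resulting box is at most $\nu:=\lceil C_*\varepsilon_*^{-p}\rceil$. Thus $j_*$ is good whenever $C_0\ge C_*$ and $\varepsilon\le\varepsilon_*$.

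**Bounded degree gives doubling.** Let $n\ge2$ satisfy $4^n\varepsilon^{p-1}\ge1$. Let $j$ be good, with $n\le j\le j_*$ and disc $D$, and put $i=j-n$. Rescale so that $s_i=1$ and $G(4)=1$. Then $G(1)\le1$, the disc $D$ contains $B_8$, and the box avoided by $\Psi(\partial D)$ contains $Q(1,1)$. By (3.6),

$$
\int_D\Theta\le\eta\,G(1)^p\le\eta,\qquad\eta:=4^{(n+1)(2+p)}K^{-p}.
$$

Writing $N$ for $N(\Psi)$, we obtain from (3.1) and (3.2) that

$$
\int_{D\cap\{N<t\}}\mathsf D\le4\Lambda\nu t^p+\eta\qquad(0<t\le1). \tag{3.8}
$$

Let $t_0=(\Lambda\nu)^{-1/p}$ and assume $\eta\le1$. Every circle $\partial B_\sigma$ with $4<\sigma<8$ contains a point where $N\ge t_0$. Otherwise the degree of $\Psi$ on $B_\sigma$ would vanish outside $Q(1,t_0)$. Then (3.1), (3.2) and (3.8) would give $16=I(4)\le4+2\eta$, which is false.

For a positive integer $L$ put $t_l=e^{-l}t_0$ and $\phi=\min\{L,\log^+(N/t_L)\}$, and assume $\eta\le t_L^p$. Almost everywhere, $\nabla\phi=0$ outside the $L$ layers $\{t_{l+1}\le N<t_l\}$, and on these layers

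$$
|\nabla\phi|\le\frac{|\nabla X|}{N}+\frac{|\nabla Y|}{N^{p-1}}.
$$

By (3.8), the integral of $\mathsf D/N^p$ over each layer is at most $C\nu$. Hölder's inequality yields

$$
\int_{B_8}|\nabla\phi|\le C(L\nu)^{1/p'}.
$$

Suppose that $\phi=0$ on half of $B_1$. Since $\phi$ attains the value $L$ on every circle of radius between $4$ and $8$, integration over these circles and Poincaré's inequality give

$$
L\le C\int_{B_8}(\phi+|\nabla\phi|)\le C\int_{B_8}|\nabla\phi|\le C(L\nu)^{1/p'}.
$$

Fix $L=L(\nu)$ so large that this is false. Then $N>t_L$ on more than half of $B_1$, and (3.7) gives $G(1)\ge t_L/C_3$. Hence $I(4)\le C_0I(1)$ with

$$
C_0=\max\{C_*,\,16(C_3/t_L)^p\}.
$$

This constant depends on $\nu$ but not on $\varepsilon$ or $n$. Now let $\varepsilon\le\varepsilon_*$ be the constant of Lemma 3.1 for $C_0$, and fix $n$. Finally choose $K_0$ so that $\eta\le\min\{t_L^p,\varepsilon^p\}$ for $K\ge K_0$.

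**The degree does not increase.** Lemma 3.1 provides $D'=B_{\sigma'}$, with $1<\sigma'<2$, such that $\Psi(\partial D')$ avoids $Q'=Q(1,\varepsilon G(1))\subset Q(1,1)$. Let $\nu'$ be the degree on $Q'$. Since $\det D\Psi\ge-\Theta$,

$$
\nu'|Q'|=\int_{D'\cap\Psi^{-1}(Q')}\det D\Psi\le\int_{D\cap\Psi^{-1}(Q')}\det D\Psi+\int_D\Theta\le\nu|Q'|+\eta\,G(1)^p.
$$

Here $|Q'|=4\varepsilon^pG(1)^p$, so $\nu'\le\nu+1/4$. Both are integers, hence $\nu'\le\nu$ and $i$ is good.

**Conclusion.** Descending from $j_*$ in steps of $n$, we reach a good index $j<n$. Return to the original units and put $s=s_j$ and $R_0=4^n$. Given $\Gamma$, apply Lemma 3.1 with $y$ equal to the image of its initial point. The curve crosses the separating circle, so its image leaves $y+Q(s,\varepsilon G(s))$. This proves (3.5) with $c=\varepsilon^{p-1}$. ∎

## 4 The Weighted Poincaré Inequality

We state the result for a pair of vector fields, so that it applies to both the gradient and the flux.

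**Theorem 4.1 (Weighted Poincaré inequality).** *Let $2<p\le4$ and $\Lambda\ge1$. There are constants $R,C$, depending only on $p$ and $\Lambda$, with the following property. Let $E\in L^p_{\rm loc}$ and $J\in L^{p'}_{\rm loc}$ be doubly periodic vector fields on $\mathbb R^2$. Suppose that, for some $r,\delta>0$,*

$$
|E|^p+|J|^{p'}\le\Lambda(E\cdot J+\delta^p),\qquad r\|\operatorname{curl}E\|_\infty\le\Lambda\delta,\qquad r\|\operatorname{div}J\|_\infty\le\Lambda\delta^{p-1}. \tag{4.1}
$$

*Put $w=(\delta+|E|)^{p-2}$. Then, for every disc $B$ of radius $r$ and every $e\in W^{1,p}(RB)$,*

$$
\min_{c\in\mathbb R}\int_Bw\,|e-c|^2\le Cr^2\int_{RB}w\,|\nabla e|^2. \tag{4.2}
$$

The constants do not depend on the period. Both sides of (4.2) are continuous in $W^{1,p}$, because $w\in L^{p/(p-2)}_{\rm loc}$. We may therefore take $e$ smooth. We also normalize $B=B_1$.

### 4.1 Potentials

For a bounded function $g$, the field $x\int_0^1t\,g(tx)\,dt$ has divergence $g$ and length at most $|x|\|g\|_\infty/2$. Subtract such a field from $J$, and a rotated one from $E$. This gives $X\in W^{1,p}_{\rm loc}$ and $Y\in W^{1,p'}_{\rm loc}$ with

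$$
|\nabla X-E|\le\Lambda\delta|x|,\qquad |(\partial_2Y,-\partial_1Y)-J|\le\Lambda\delta^{p-1}|x|.
$$

By (4.1) and Young's inequality, $\Psi=(X,Y)$ satisfies (3.1) almost everywhere, with a new constant $\Lambda_1$ in place of $\Lambda$ and with

$$
\Theta=C\delta^p(1+|x|)^p. \tag{4.3}
$$

Put $W=\delta+|E|$, so that $w=W^{p-2}$. The first inequality in (4.1) implies $|J|\le CW^{p-1}$. Hence on each disc $B_\rho$, with constants depending also on $\rho$,

$$
|\nabla X|\le CW,\qquad|\nabla Y|\le CW^{p-1},\qquad W^p\le C(\mathsf D+\delta^p)\le C'\det D\Psi+C''\delta^p. \tag{4.4}
$$

The mollifications $\Psi_k$ converge to $\Psi$ in $W^{1,p}_{\rm loc}\times W^{1,p'}_{\rm loc}$, so their Jacobians converge in $L^1_{\rm loc}$. They satisfy (3.1) with $\Theta$ increased by a function that tends to zero in $L^1_{\rm loc}$.

### 4.2 Functions with Zero Trace

**Lemma 4.2 (Weighted Friedrichs inequality).** *For $\rho\ge1$ and $\varphi\in W_0^{1,p}(B_\rho)$,*

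$$
\int w\,\varphi^2\le C_\rho\int w\,|\nabla\varphi|^2 .
$$

*Proof.* Take $\varphi\in C_c^\infty(B_\rho)$. By symmetry it suffices to estimate its positive part. Put $F_t=\{\varphi>t\}$. For almost every $t>0$, the boundary of $F_t$ is a finite union of smooth closed curves. On each of them $|\oint X\,dY|\le\oint|dX|\oint|dY|$ when $\Psi$ is smooth. Thus, for smooth $\Psi$,

$$
\Big|\int_{F_t}\det D\Psi\Big|\le\int_{\partial F_t}|\nabla X|\int_{\partial F_t}|\nabla Y|.
$$

Let $0<t_1<t_2$ and $A=\{t_1<\varphi<t_2\}$. The coarea formula and the Cauchy–Schwarz inequality give

$$
\int_{t_1}^{t_2}\Big|\int_{F_t}\det D\Psi\Big|^{1/2}dt\le\Big(\int_A|\nabla X||\nabla\varphi|\int_A|\nabla Y||\nabla\varphi|\Big)^{1/2}.
$$

This inequality passes from $\Psi_k$ to $\Psi$. For the identity map it reads $\int_{t_1}^{t_2}|F_t|^{1/2}dt\le\int_A|\nabla\varphi|$. Combine the two with (4.4), and write $\mu=W^p\,dx$. Then

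$$
\begin{aligned}
(t_2-t_1)^2\mu(F_{t_2})&\le C\int_AW|\nabla\varphi|\int_AW^{p-1}|\nabla\varphi|\\
&\le C\Big(\int_Aw|\nabla\varphi|^2\Big)\Big(\int_AW^{4-p}\Big)^{1/2}\mu(A)^{1/2}\\
&\le C\Big(\int_Aw|\nabla\varphi|^2\Big)\,\mu(F_{t_1})^{2/p}.
\end{aligned}
$$

The last step is Hölder's inequality and uses $p\le4$.

We finish by the truncation argument of Maz'ya and of [2]. Put $\gamma=1-2/p$ and, for $k\in\mathbb Z$,

$$
x_k=4^k\mu(F_{2^k})^\gamma,\qquad d_k=\int_{\{2^{k-1}<\varphi<2^k\}}w|\nabla\varphi|^2 .
$$

The preceding estimate gives $x_k\le Cd_k^\gamma x_{k-1}^{1-\gamma}$. The sum $\sum x_k$ is finite, so Hölder's inequality yields $\sum x_k\le C\sum d_k$. Finally $\int_{F_t}w\le C\mu(F_t)^\gamma$, and hence $\int w\varphi_+^2\le C\sum x_k$. ∎

### 4.3 Proof of Theorem 4.1

By (4.3) and the convergence of the mollifications, there is a constant $C_4\ge1$ such that $\delta_1=C_4\delta$ has the following property: for each fixed $S$, the first condition in (3.4) holds for $\Psi_k$, with $\delta_1$ in place of $\delta$, once $k$ is large.

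Periodicity gives $\limsup_{s\to\infty}G(s)/s\le C\delta$. Fix $K\ge K_0$, depending only on $p$ and $\Lambda$, so that $K\delta_1$ exceeds this bound. Then $G(S)<K\delta_1S$ for some power $S\ge4$ of $4$.

**Small gradient.** Suppose $G(1)\le K\delta_1$. Then $\|W\|_{L^p(B_1)}\le C\delta$. Let $\bar e$ be the mean of $e$ on $B_1$. The planar Sobolev–Poincaré inequality gives

$$
\int_{B_1}w|e-\bar e|^2\le C\delta^{p-2}\|e-\bar e\|_{L^p(B_1)}^2\le C\delta^{p-2}\int_{B_1}|\nabla e|^2\le C\int_{B_1}w|\nabla e|^2 .
$$

**Large gradient.** Suppose $G(1)>K\delta_1$. Proposition 3.2 applies to $\Psi_k$ for large $k$. After passing to a subsequence, its radius $s\in[1,R_0]$ does not depend on $k$. Write $G=G(s)$ for the limit map and $\mathcal D=\int_{B_{2s}}w|\nabla e|^2$. Doubling, $G\ge\delta$ and (4.4) give

$$
\int_{B_{2s}}W^p\le CG^p. \tag{4.5}
$$

For $x\in B_{2s}$, let $\varphi(x)$ be the infimum of $\int_\Gamma|\nabla e|$ over paths $\Gamma$ from $x$ to $\partial B_{2s}$. This function is Lipschitz, vanishes on $\partial B_{2s}$, and satisfies $|\nabla\varphi|\le|\nabla e|$. Lemma 4.2 gives $\int w\varphi^2\le C\mathcal D$. Put

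$$
t_+=\sup_{B_s}(e-\varphi),\qquad t_-=\inf_{B_s}(e+\varphi),\qquad \Delta=\max\{t_+-t_-,0\}.
$$

Then $|e-t_-|\le\varphi+\Delta$ on $B_s$. It remains to bound $\Delta$.

Let $t_-<t<t_+$. There are points $x_+,x_-\in B_s$ joined to $\partial B_{2s}$ by paths on which $e>t$ and $e<t$, respectively. For almost every such $t$, the set $\{e=t\}\cap\overline{B_{2s}}$ is a finite union of smooth closed curves and of arcs ending on $\partial B_{2s}$. One of these components separates $x_+$ from $x_-$. It is not a closed curve, because both points are joined to the boundary off the level set. So it is an arc, and it meets the segment $[x_-,x_+]\subset B_s$.

Apply (3.5) to this arc, integrate in $t$ by the coarea formula, and let $k\to\infty$. With (4.4) and (4.5) we obtain

$$
\begin{aligned}
\Delta&\le C\int_{B_{2s}}\Big(\frac WG+\frac{W^{p-1}}{G^{p-1}}\Big)|\nabla e|\\
&\le C\mathcal D^{1/2}\bigg[\frac1G\Big(\int_{B_{2s}}W^{4-p}\Big)^{1/2}+\frac1{G^{p-1}}\Big(\int_{B_{2s}}W^p\Big)^{1/2}\bigg]\le C\,G^{(2-p)/2}\mathcal D^{1/2}.
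\end{aligned}
$$

The last step again uses $p\le4$. Since $\int_{B_s}w\le CG^{p-2}$, it follows that $\int_{B_s}w|e-t_-|^2\le C\mathcal D$. This proves (4.2) with $R=2R_0$. ∎

## 5 Localization and Error Bounds

In this section constants depend only on $p,m,M,\Omega$ and the regularity of the meshes. For $2<p\le4$ put

$$
\delta=\kappa+\delta_H,\qquad w=(\delta+|\nabla u|)^{p-2},\qquad \Phi(v)=\int_\Omega\big(w|\nabla v|^2+|\nabla v|^p\big).
$$

### 5.1 Stable Splitting

**Lemma 5.1 (Stable splitting).** *Every $e\in V$ can be written as $e=e_0+\sum_ze_z$, with $e_0\in V_H$, $e_z\in V_z$ and $\sum_z\Phi(e_z)\le C\Phi(e)$.*

*Proof.* **Reflection.** First let $\Omega$ be the unit square. Extend $u$ and $e$ to the plane by odd reflections, and reflect $J=a(x,\nabla u)$ in the same way as $E=\nabla u$. The extended fields are periodic, $\operatorname{curl}E=0$, and $-\operatorname{div}J$ is the odd extension of $f$. By (2.3) and the choice of $\delta$, condition (4.1) holds for any radius $r$ comparable to $H$.

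Choose such an $r$ with $\omega_z\subset B(z,r)$ for all $z$. Let $c_z$ be the $w$-weighted mean of $e$ on $B(z,r)$, which is the minimizer in (4.2). For a boundary vertex, $c_z=0$, since $e$ is odd and $w$ is even across a line through $z$.

Moreover, $c_z$ lies between the extreme values of $e$ on the disc. Since $p>2$, Morrey's inequality gives the unweighted $L^p$ Poincaré inequality with the same constant $c_z$. Add it to (4.2), fold the discs back into $\Omega$, and sum using bounded overlap:

$$
\sum_z\int_{\omega_z}\Big(w\frac{|e-c_z|^2}{H^2}+\frac{|e-c_z|^p}{H^p}\Big)\le C\Phi(e). \tag{5.1}
$$

A general $\Omega$ is mapped onto the square by a bi-Lipschitz homeomorphism. Transform $u$ and $e$ by composition and $J$ by the Piola transform. Lengths, $|E|$, $|J|$, $E\cdot J\ge0$ and $|\operatorname{div}J|$ change by bounded factors. Thus (5.1) holds on $\Omega$, again with $c_z=0$ at boundary vertices.

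**Splitting.** Let $I_h$ be fine nodal interpolation, or the identity if $V=W^{1,p}_0(\Omega)$. Set

$$
e_0=\sum_zc_z\lambda_z,\qquad e_z=I_h\big(\lambda_z(e-c_z)\big).
$$

These functions belong to the stated spaces and sum to $e$. On $\omega_z$ we have the pointwise bound

$$
|\nabla e_z|\le C\big(|\nabla e|+H^{-1}|e-c_z|\big).
$$

In the discrete case this follows from the product interpolation estimate and from $\max_t|e-c_z|\le|e(x)-c_z|+\operatorname{diam}(t)|\nabla e|$, valid for each point $x$ of a fine triangle $t$. Now apply (5.1). ∎

### 5.2 Contraction and Iteration

**Theorem 5.2 (Uniform exponential convergence).** *Let Assumption 2.1 hold with $2<p\le4$. There is $b>0$, depending only on $p,m,M,\Omega$ and the regularity of the meshes, such that the iterates (2.5) satisfy (1.1) for every $U^0\in V$ and $\ell\ge0$. In particular,*

$$
\inf_{V_H^\ell}\ \mathcal G\circ\mathcal M^\ell\le C\big(e^{-b\ell}+H^{p'}\big)\|f\|_\infty^{p'}+2\,\mathcal G(u_h), \tag{5.2}
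$$

*and the coordinates chosen in (2.5) with $U^0=0$ achieve this bound.*

*Proof.* Let $Z=\{\kappa+|\nabla u|<\delta_H\}$ and $\varrho=\delta_H^p|Z|$. Outside $Z$ we have $w\le C(\kappa+|\nabla u|)^{p-2}$. On $Z$, Young's inequality gives $w|\zeta|^2\le C(\delta_H^p+|\zeta|^p)$. Hence, by (2.2),

$$
\Phi(v-u)\le C\big(\mathcal G(v)+\varrho\big)\qquad\forall v\in V. \tag{5.3}
$$

Let $U=U^{j-1}+v_j$, and split $e=u_h-U$ by Lemma 5.1. The coarse minimization gives $\mathcal E'(U)e_0=0$. By convexity,

$$
\sum_z\mathcal E'(U)e_z=\mathcal E'(U)e\le\mathcal G(u_h)-\mathcal G(U).
$$

For $0<\theta\le1$, use $\theta e_z$ as a competitor in the patch problem. By (2.2),

$$
\mathcal E(U+q_z(U))-\mathcal E(U)\le\theta\,\mathcal E'(U)e_z+C\theta^2\int_{\omega_z}\big((\kappa+|\nabla U|)^{p-2}|\nabla e_z|^2+|\nabla e_z|^p\big).
$$

The weight of the iterate can be replaced by that of the solution, because

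$$
(\kappa+|\nabla U|)^{p-2}|\nabla e_z|^2\le C\big(w|\nabla e_z|^2+|\nabla e_z|^p+|\nabla(U-u)|^p\big).
$$

By Lemma 5.1, (5.3) and $\mathcal G(u_h)\le\mathcal G(U)$, the sum of the integrals over the patches is at most $C(\mathcal G(U)+\varrho)$. Inequality (2.4) now gives, with some $C_5\ge1$,

$$
\mathcal G(U^j)\le\mathcal G(U)-\frac\theta3\big(\mathcal G(U)-\mathcal G(u_h)\big)+\frac{C_5\theta^2}3\big(\mathcal G(U)+\varrho\big).
$$

Take $\theta=1/(2C_5)$ and $b=\theta/6$. Since $\mathcal G(U)\le\mathcal G(U^{j-1})$,

$$
\mathcal G(U^j)\le(1-b)\,\mathcal G(U^{j-1})+b\big(2\mathcal G(u_h)+\varrho\big).
$$

Iteration proves (1.1). For (5.2), note that $\psi(x,\xi)\ge c|\xi|^p$ implies $\mathcal G(0)\le C\|f\|_\infty^{p'}$, and that $\varrho\le|\Omega|(H\|f\|_\infty)^{p'}$. ∎

Thus $O(H^{-2}\log(1/H))$ coordinates and a dependence radius $O(H\log(1/H))$ suffice to reach the order $H^{p'}$.

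### 5.3 Exponents Below Two

Let $4/3\le p<2$, so that $2<p'\le4$. The conjugate potential $\psi^*$ satisfies (2.1) with exponent $p'$, with $\kappa^{p-1}$ in place of $\kappa$, and with constants determined by $p,m,M$. The flux $J=a(x,\nabla u)$ minimizes $\mathcal E^*(\sigma)=\int_\Omega\psi^*(x,\sigma)$ among fields with $-\operatorname{div}\sigma=f$. Two such fields differ by $\operatorname{curl}\phi$ with $\phi\in W^{1,p'}(\Omega)$.

Start from any admissible $\sigma^0\in L^{p'}$, and apply (2.5) to $\mathcal E^*$ with corrections $\operatorname{curl}\phi$. In the coarse step, $\phi$ ranges over the span of all hats $\lambda_z$. In the patch step, it ranges over the members of $W^{1,p'}(\Omega)$ that vanish outside $\omega_z$.

**Corollary 5.3 (Flux formulation).** *For $4/3\le p<2$ there is $b>0$, with the same dependence as in Theorem 5.2, such that*

$$
\mathcal E^*(\sigma^\ell)-\mathcal E^*(J)\le e^{-b\ell}\big(\mathcal E^*(\sigma^0)-\mathcal E^*(J)\big)+|\Omega|\,(H\|f\|_\infty)^{p'}.
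$$

*Proof.* Reflect $u$ and $J$ as in Lemma 5.1. Apply Theorem 4.1 with exponent $p'$ to the rotated pair $(J^\perp,\nabla u^\perp)$, taking $\delta=\kappa^{p-1}+H\|f\|_\infty$. The curl of the first field is bounded by $C\|f\|_\infty$, the second field is solenoidal, and (2.3) for $\psi^*$ gives the first condition in (4.1).

Extend stream functions evenly. The proof of Lemma 5.1 then applies with the weight $(\delta+|J|)^{p'-2}$, and no condition on the boundary values $c_z$ is needed. The proof of Theorem 5.2 applies with gradients of states replaced by fluxes and with $\delta_H$ replaced by $H\|f\|_\infty$. ∎

## 6 Failure Above the Quartic Exponent

### 6.1 An Insulating Laminate

We use the following result of Müller and Šverák [18, Lemma 3.2]. A laminate of finite order is a probability measure on matrices obtained from a point mass by finitely many splittings along rank-one segments. Given such a laminate and a tolerance, there is a piecewise-affine Lipschitz map on the square with these properties:

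- it agrees on the boundary with the linear map given by the barycentre;
- it is uniformly within the tolerance of that linear map;
- its gradient is within the tolerance of each atom on the corresponding fraction of the square.

Our construction follows the pattern of Faraco's staircase laminates [8].

**Lemma 6.1 (Insulating laminate).** *Let $p>4$ and $Q=(0,1)^2$. There is $\Lambda=\Lambda(p)$ with the following property. For all $\epsilon,\sigma>0$ there is a Lipschitz map $(u,v,\zeta):Q\to\mathbb R^3$ that equals $(x_1,x_2,x_2)$ on $\partial Q$, is uniformly within $\sigma$ of that map, and satisfies*

$$
0<|\nabla u|^p+|\nabla v|^{p'}\le\Lambda\det D(u,v),\qquad\int_Q|\nabla u|^{p-2}|\nabla\zeta|^2\le\epsilon. \tag{6.1}
$$

*Its Lipschitz constant is bounded in terms of $p$ and $\epsilon$.*

*Proof.* Choose $\theta\in(0,1)$ with $\theta^{p-4}\le1/4$, and put $k=(\theta^{-2}-1)^{1/2}$. We list a $3\times2$ matrix by its rows and start from $(e_1,e_2,e_2)$.

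Split it with equal weights, in the normal direction $e_1$, into $(e_1,\ e_2\pm ke_1,\ e_2\pm ke_1)$. In the positively oriented orthonormal frame $\mathsf t=\theta(1,\mp k)$, $\mathsf n=\theta(\pm k,1)$, these matrices are

$$
(\theta\mathsf t\pm\theta k\mathsf n,\ \theta^{-1}\mathsf n,\ \theta^{-1}\mathsf n).
$$

Split each of them with equal weights, in the normal direction $\mathsf n$, into

$$
\mathsf A=(\theta\mathsf t,\ \theta^{p-1}\mathsf n,\ 2\theta^{-1}\mathsf n),\qquad\mathsf B=(\theta\mathsf t\pm2\theta k\mathsf n,\ (2\theta^{-1}-\theta^{p-1})\mathsf n,\ 0).
$$

The first two rows of $\mathsf B$ have determinant $2-\theta^p\ge1$ and lengths at most $2$ and $2/\theta$. So $\mathsf B$ satisfies the first condition in (6.1) with a constant depending only on $\theta$ and $p$. Its third row vanishes.

The matrix $\mathsf A$ is the initial matrix in a rotated frame, with rows scaled by $\theta$, $\theta^{p-1}$ and $2/\theta$. This scaling preserves the first condition in (6.1), so we may repeat the construction on $\mathsf A$.

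After $j$ cycles, the atoms with nonzero third row have total mass $2^{-j}$. Their first and third rows have lengths $\theta^j$ and $(2/\theta)^j$. The mean of $|\nabla u|^{p-2}|\nabla\zeta|^2$ over the laminate is therefore

$$
2^{-j}\theta^{j(p-2)}(2/\theta)^{2j}=(2\theta^{p-4})^j\le2^{-j}.
$$

Take $j$ large and realize the laminate with a sufficiently small tolerance. ∎

### 6.2 Loss of Uniform Convergence

**Theorem 6.2 (Sharpness).** *Let $p>4$, $\kappa=0$, $\Omega=(-1,2)^2$ and $V=W_0^{1,p}(\Omega)$. There are $m,M,c_*>0$ and $f\in L^\infty(\Omega)$, depending only on $p$, with the following property. For all $\ell\geq1$ and $C_6\ge1$ there is $g_*>0$ such that, for every sufficiently small $H$, some potential satisfying (A1) behaves as follows. Whichever subspace of $V$ of dimension at most $C_6H^{-2}$ replaces $V_H$ in (2.5), there is an initial state with*

$$
\mathcal G(U^0)\ge g_*,\qquad\mathcal G(U^\ell)\ge c_*\,\mathcal G(U^0).
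$$

Consequently no bound $\mathcal G(U^\ell)\le\epsilon_\ell\,\mathcal G(U^0)+o(1)$ as $H\to0$, with $\epsilon_\ell\to0$, holds uniformly over the class of laws.

*Proof.* We choose, in this order, large numbers $K$ and $k$, small numbers $\epsilon$ and $t$, then $H$, and finally $\sigma\le H$. Constants $c,C$ do not depend on these parameters or on $\ell$.

**The law.** Fix $u^0\in C_c^\infty(\Omega)$ with $u^0=x_1$ on $Q$. Put $f=-\operatorname{div}(|\nabla u^0|^{p-2}\nabla u^0)$, which is bounded and vanishes in $Q$. Take $(u,v,\zeta)$ from Lemma 6.1, extend $u$ by $u^0$, and set $J=(\partial_2v,-\partial_1v)$ in $Q$. Then $J\cdot\nabla u=\det D(u,v)$, and $\int_QJ\cdot\nabla u=1$.

Put $\psi=\frac1p(A\xi\cdot\xi)^{p/2}$, where $A=I$ outside $Q$ and, inside $Q$,

$$
A=\frac{J'\otimes J'}{J'\cdot\nabla u}+I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2},\qquad J'=(J\cdot\nabla u)^{(2-p)/p}J.
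$$

By (6.1), $|J'|\simeq|\nabla u|$ and $J'\cdot\nabla u\simeq|\nabla u|^2$. Hence $A$ is bounded and $\det A=J'\cdot\nabla u/|\nabla u|^2\simeq1$. So (A1) holds with $m,M$ depending only on $p$. Since $A\nabla u=J'$, we have $a(x,\nabla u)=J$ in $Q$. The zero extension of $J-e_1$ is solenoidal, and therefore $u$ is the minimizer for the load $f$.

Write $\|\varphi\|^2=\int_\Omega|\nabla u|^{p-2}|\nabla\varphi|^2$.

**A functional that coarse corrections preserve.** Let $L=KH$ and $k=16C_6K^2$. For small $H$, the square $[1/4,3/4]^2$ contains $n\ge2C_6H^{-2}$ disjoint rectangles of size $L\times L/k$ with total area at least $1/8$. Let $\beta_i$ be the rescaled copies, on these rectangles, of a fixed nonzero function in $C_c^\infty(Q)$. For $s\in[-1,1]^n$ put

$$
g=L\sum_is_i\beta_i,\qquad\chi=\partial_1g,\qquad\lambda(\varphi)=\int_Q\chi(u,v)\,J\cdot\nabla\varphi .
$$

Then

$$
|\chi|\le C,\qquad|\partial_1\chi|\le C/L,\qquad|\partial_2g|\le Ck,\qquad|\partial_2\chi|\le Ck/L .
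$$

Since $|J|\le C|\nabla u|^{p-1}$, we also have $|\lambda(\varphi)|\le C\|\varphi\|$.

The condition that $\lambda$ vanish on the coarse space imposes at most $n/2$ linear equations on $s$. An extreme point of the resulting section of the cube has at least $n/2$ entries equal to $\pm1$. For this $s$ we have $\int\chi^2\ge c$.

**The initial state.** Let $U^0=u+t\,g(u,\zeta)$ in $Q$ and $U^0=u$ elsewhere. In $Q$,

$$
\nabla(U^0-u)=t\big(\chi(u,\zeta)\nabla u+\partial_2g(u,\zeta)\nabla\zeta\big).
$$

By (2.2) and (6.1), $\mathcal G(U^0)\le Ct^2(1+k^2\epsilon)+C(k,\epsilon)t^p$. Moreover, (3.2) gives $\int_Q\chi(u,v)^2J\cdot\nabla u=\int\chi^2$, and $|v-\zeta|\le2\sigma$. Hence

$$
\lambda(U^0-u)\ge t\big(c-Ck\sigma/L-Ck\epsilon^{1/2}\big).
$$

Choose $\epsilon$ and $t$ small, independently of $H$, and then $\sigma$ small. We obtain

$$
\mathcal G(U^0)\le Ct^2,\qquad\lambda(U^0-u)\ge ct. \tag{6.2}
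$$

**Patch corrections change $\lambda$ slowly.** Let $U$ be a state after a coarse step, and write $q_z=q_z(U)$. The gap is the integral of a nonnegative density, and adding $q_z$ does not increase its integral over $\omega_z$. By (2.2) and the triangle inequality,

$$
\sum_z\|q_z\|^2\le C\mathcal G(U)\le Ct^2 .
$$

Only patches contained in $Q$ contribute to $\lambda$. On such a patch, $\operatorname{div}J=0$ and $|u-u(z)|\le CH$. Integration by parts gives

$$
\int q_z^2\,J\cdot\nabla u=-2\int(u-u(z))\,q_z\,J\cdot\nabla q_z\le CH\Big(\int q_z^2\,J\cdot\nabla u\Big)^{1/2}\|q_z\|.
$$

Since $J\cdot\nabla v=0$, a second integration by parts gives

$$
|\lambda(q_z)|=\Big|\int q_z\,\partial_1\chi(u,v)\,J\cdot\nabla u\Big|\le\frac{CH}L\Big(\int_{\omega_z}J\cdot\nabla u\Big)^{1/2}\|q_z\|.
$$

Summing over $z$, one sweep changes $\lambda$ by at most $Ct/K$. Take $K$ to be a sufficiently large multiple of $\ell$. Then (6.2) gives

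$$
\frac{ct}2\le\lambda(U^\ell-u)\le C\,\mathcal G(U^\ell)^{1/2}.
$$

Thus $c't^2\le\mathcal G(U^\ell)\le\mathcal G(U^0)\le Ct^2$, with $t$ independent of $H$. ∎

**Remark 6.3 (Muckenhoupt bounds).** For any $p>2$, run the construction of Lemma 6.1 with $\theta^{p-2}\le1/4$. After $j$ cycles,

$$
\int_Q|\nabla u|^{2-p}\ge c\,2^j,\qquad\int_Q|\nabla u|^{p-2}\ge c.
$$

The first step of the preceding proof turns these functions into solutions for a fixed load and fixed $m,M$. So the $A_2$ characteristic of $|\nabla u|^{p-2}$ is not controlled by these data, even at $p=4$. Theorem 4.1 holds nevertheless.

## 7 Discussion and Outlook

### 7.1 The Residual Term and the Coarse Coordinates

For degenerate laws, and for loads with $H\|f\|_\infty>\kappa^{p-1}$, the estimate (1.1) contains a residual term. It comes from regions where the load competes with the flux at the coarse scale. We have not determined whether it can be removed for loads that are bounded below by a positive constant.

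The splitting in Lemma 5.1 uses means weighted by the exact solution, but only in the proof. The method itself uses the standard coarse space and standard patches. Our argument does not bound the fixed unweighted moments in [13], so we make no claim about that particular reconstruction. We also measure errors against the continuous solution and prove no weighted inequality for $|\nabla u_h|$.

### 7.2 Remaining Regimes

The rate $b$ depends on $m$ and $M$, and the proof gives no useful explicit value for it. The counterexample for $p>4$ uses an anisotropic law and a worst-case initial state. It concerns the iteration (2.5) and does not exclude methods with patches adapted to the solution. The stream function and the argument with level curves are planar, and the three-dimensional problem remains open.
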